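\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\allowdisplaybreaks

\begin{document}
\title{Distributed Inference Over Unbalanced Fading Networks:
Necessary and Sufficient Conditions for Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study innovation-based distributed estimation with time-varying directed links, fading
channels and intermittent measurements. The known consistency theorems for this algorithm
assume balanced graphs or an eigenvalue condition on the symmetrized Laplacian. We show
that neither is needed, and we replace these sufficient conditions by exact ones. On a
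jointly strongly connected random network with square-summable weights, the algorithm is
consistent, almost surely and in mean square, if and only if the centralized gradient
recursion is stable. No excitation condition is assumed. For weights that need not be square
summable, we give a criterion for mean square consistency which is also necessary when the
regressors are deterministic, the weights are monotone and the channel noise is nondegenerate.
For vector parameters, the equivalence fails on every deterministic network that violates our
connectivity assumption. Finally, for scalar measurements separated by gaps of order
$t^\gamma$, we determine all admissible power-law weights and the order of the mean square error.
\end{abstract}

\section{Introduction}
Nodes of a sensor network often have to estimate a common parameter without a fusion center.
In an innovation-based scheme \cite{KMR}, each node corrects its estimate using its own
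measurement and the signals received from its neighbors. Wireless links fade, fail and often
work in one direction only. The resulting graphs are seldom balanced, that is, the total gains
entering and leaving a node usually differ.

Zhu, Soh and Xie \cite{ZSX} analyzed such a scheme for a scalar parameter in a network of
sensor nodes (SNs) and relay nodes (RNs). They assume joint strong connectivity and a
measurement in every window of fixed length. Their main theorem \cite[Theorem 2]{ZSX} gives
mean square consistency when the weights $a(t)$ are sufficiently regular and square summable, and
\begin{equation}\label{eq:old}
\lambda_{\min}\Bigl(\sum_{s=t_k}^{t_{k+1}-1}a(s)\bigl(2\Delta(s)+\bar L(s)+\bar L(s)^\top\bigr)\Bigr)
\ge c^*a(t_k)
\end{equation}
on windows of fixed length. Here $\bar L$ is the mean Laplacian and the diagonal matrix $\Delta$
marks the measuring nodes. Condition \eqref{eq:old} holds for balanced graphs, but it can fail
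already for two nodes.

Later work enlarged the model and kept this type of hypothesis. Wang, Li and Zhang \cite{WLZ} and
Zhang, Li and Fu \cite{ZLF} allow vector parameters, dependent random graphs and random regressors.
Their spatio-temporal excitation conditions are conditional versions of \eqref{eq:old}, which they
deduce from connectivity and observability for conditionally balanced graphs. Balance is also assumed
in \cite{YI} and in the recent continuous-time study \cite{FCL}. For a related algorithm on a fixed
undirected graph, Gan and Liu \cite{GL} show that strong consistency is equivalent to decay of the
transition matrix of the whole network, and give a sufficient excitation condition for that decay.
Kar and Moura \cite{KM} compare distributed and centralized estimators for time-invariant observable
models. Unbalanced switching graphs are treated in \cite{Huang} for noisy consensus and in \cite{LGL}
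for consensus-based linear stochastic approximation.

In this paper, we determine when the algorithm is consistent. Under joint strong connectivity, the
answer does not involve the graph. With square-summable weights, consistency is equivalent to
stability of the centralized recursion that uses all regressors (Theorem~\ref{thm:as}). Without square
summability, it is governed by the noise that this recursion accumulates (Theorem~\ref{thm:ms}).
In the model of \cite{ZSX}, this removes \eqref{eq:old}, square summability and the bound on the
measurement gaps, and leaves one explicit criterion (Corollary~\ref{cor:scalar}). We also show that
the connectivity assumption cannot be weakened (Theorem~\ref{thm:conn}).

Our Lyapunov function uses an absolute probability process. This tool goes back to Kolmogorov and was
developed for random averaging by Touri and Nedi\'c \cite{TN} and Touri and Langbort \cite{TL}. The main
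new step pairs a trajectory of the network with a centralized trajectory. It yields an estimate whose
constant is independent of the length of the time interval. The step is related in spirit to the
output-injection argument of adaptive identification \cite{And}, which works on intervals of fixed length.

Sections~\ref{sec:model} and \ref{sec:alg} describe the model and the algorithm.
Section~\ref{sec:main} contains the convergence results, and Section~\ref{sec:design} applies them to
the choice of weights. Sections~\ref{sec:ex} and \ref{sec:concl} give examples and conclusions.
Proofs are in the appendices.

\emph{Notation:} We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the spectral norm.
A filtration $\{\F_t\}$ is fixed, and $\E_t=\E\{\cdot\,|\F_t\}$. Vectors without a node index are stacked
over the nodes. For a sequence $x$, we put $\Delta x(t)=x(t+1)-x(t)$. The relation $x\asymp y$ means
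that $x/y$ is eventually bounded above and below by positive constants.

\section{Models and preliminaries}\label{sec:model}
There are $M\ge2$ SNs and an unknown $\theta\in\mathbb R^n$. SN $i$ observes
\[
y_i(t)=H_i(t)\theta+w_i(t),
\]
where $H_i(t)$ is a possibly random regressor and $w_i(t)$ is noise. Intermittent scalar measurements
correspond to $n=1$ and $H_i(t)=\chi_i(t)\in\{0,1\}$.

\emph{Multi-access Scheme with Fading:} Let $x_j(t)$ be the estimate of SN $j$. With analog
forwarding, SN $i$ receives
\[
u_i(t)=\sum_{j=1}^M G_{ij}(t)x_j(t)+v_i(t),
\]
where $v_i(t)$ is the total receiver noise. The gain $G_{ij}$ is the sum of $\alpha_jh_{ij}$, if the
link $j\to i$ is active, and of $\alpha_j\alpha_kh_{ik}h_{kj}$ over the RNs $k$ for which $j\to k$ and
$k\to i$ are both active. Here the $\alpha_j$ are amplification factors and the $h_{ij}$ are fading
coefficients.

\emph{Graph Description:} Let $g_{ij}(t)\ge0$ be the mean of $G_{ij}(t)$ over the fading. These gains
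may be random, since links may fail at random. Let $\cT$ be the $\sigma$-field generated by all
$g_{ij}(t)$, $t\ge0$, and put $\cH_t=\F_t\vee\cT$. A \emph{cut} is a nonempty proper set $U$ of SNs,
and $g_U(t)=\sum_{i\notin U,\,j\in U}g_{ij}(t)$.

Throughout, the weights $a(t)>0$ are deterministic, $a(t)\to0$ and $\sum_ta(t)=\infty$. We write
\[
A(s,t)=\sum_{r=s}^{t-1}a(r),\qquad q(s,t)=\sum_{r=s}^{t-1}a(r)^2 .
\]

\emph{Assumption 1:} There are $\tau,\delta>0$ such that, for all large $s$, all $t$ with
$A(s,t)\ge\tau$ and all cuts $U$,
\[
\E_s\sum_{r=s}^{t-1}a(r)g_U(r)\ge\delta\quad\text{a.s.}
\]

The windows in this assumption become arbitrarily long. The usual condition with windows of fixed
length is a special case, as is shown in Appendix~\ref{app:weights}.

\begin{proposition}\label{pro:window}
Let $a(t)$ be eventually nonincreasing. Suppose that
$\E_{kB}\sum_{r=kB}^{(k+1)B-1}g_U(r)\ge\delta_0>0$ for some integer $B$, all $k$ and all cuts $U$.
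Then Assumption~1 holds with $\tau=1$ and $\delta=\delta_0/(2B)$.
\end{proposition}

\section{Distributed innovation-based estimation algorithm}\label{sec:alg}
Each SN performs the update
\begin{equation}\label{eq:alg}
x_i(t+1)=x_i(t)+a(t)\rho(t)H_i(t)^\top[y_i(t)-H_i(t)x_i(t)]+a(t)[u_i(t)-b_i(t)x_i(t)].
\end{equation}
The bounded deterministic factor $\rho(t)>0$ permits a separate innovation weight, as in
\cite{WLZ,ZLF}. As in \cite{ZSX}, $b_i(t)$ is $\sum_jg_{ij}(t)$ or an unbiased estimate of it.
With $e_i=x_i-\theta$ and $S_i=\rho H_i^\top H_i$, we obtain
\begin{equation}\label{eq:err}
e_i(t+1)=e_i(t)+a(t)\Bigl[\sum_jg_{ij}(t)\bigl(e_j(t)-e_i(t)\bigr)-S_i(t)e_i(t)+\xi_i(t)\Bigr],
\end{equation}
where
\[
\xi_i=\sum_j(G_{ij}-g_{ij})x_j+\Bigl(\sum_jg_{ij}-b_i\Bigr)x_i+v_i+\rho H_i^\top w_i .
\]
The diagonal gains do not affect the drift in \eqref{eq:err}, so from now on $g_{ii}=0$.
Put $S=\operatorname{diag}(S_1,\dots,S_M)$.

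A \emph{run} is a trajectory of the algorithm started at any time $s$ from a square-integrable
$\F_s$-measurable state. It is \emph{consistent} if $\E|e(t)|^2\to0$, and \emph{strongly consistent} if
$e(t)\to0$ a.s. The analysis uses only \eqref{eq:err} and the stated assumptions, and not the particular
form of $\xi$.

\emph{Assumption 2:} The gains $g_{ij}(t)\ge0$ and the symmetric matrices $S_i(t)\succeq0$ are
$\F_{t+1}$-measurable. For some $\beta>0$, $\sum_jg_{ij}(t)\le\beta$ and $\E_t\|S(t)\|^2\le\beta^2$.

\emph{Assumption 3:} There is $\sigma>0$ such that, along every run, $\xi(t)$ is $\F_{t+1}$-measurable and
\[
\E\{\xi(t)|\cH_t\}=0,\qquad \E_t|\xi(t)|^2\le\sigma^2(1+|e(t)|^2).
\]

The last assumption is needed only for lower bounds.

\emph{Assumption 4:} The weights are eventually nonincreasing. There are $\F_{t+1}$-measurable
$\nu_i(t)\ge0$, an integer $B$ and $\nu>0$ such that, for all $t$,
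\[
\E\{\xi(t)\xi(t)^\top|\cH_t\}\succeq\operatorname{diag}(\nu_i(t))\otimes I_n,\qquad
\sum_{r=t}^{t+B-1}\sum_i\E\nu_i(r)\ge\nu .
\]

\begin{remark}\label{rem:model}
In \cite{ZSX}, $n=1$, $\rho=1$, and the link and measurement schedules are deterministic. The independence
and variance hypotheses made there give Assumptions~2 and 3. Proposition~\ref{pro:window} gives
Assumption~1. Here, as in the proofs of \cite{ZSX}, the amplification factors are bounded away from zero,
and a relay path counts only if its two hops are active together. Assumption~4 holds if, in addition, the
receiver noises of distinct links are independent with variances bounded below.

More generally, the zero-mean condition in Assumption~3 holds for martingale difference noises that are
independent of the graphs and regressors, as in \cite{WLZ,ZLF}. If $S(t)$ is independent of $\cH_t$, its
fluctuation can be moved into $\xi(t)$. Our results for deterministic $S$ then apply to $\E S(t)$.
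\end{remark}

We compare \eqref{eq:alg} with the centralized recursion
\[
x_c(t+1)=x_c(t)+\frac{a(t)\rho(t)}M\sum_iH_i(t)^\top[y_i(t)-H_i(t)x_c(t)].
\]
With $\bar S=M^{-1}\sum_iS_i$, its transition matrix is
\[
\Psi(t,s)=\bigl(I-a(t-1)\bar S(t-1)\bigr)\cdots\bigl(I-a(s)\bar S(s)\bigr),\qquad\Psi(s,s)=I.
\]
We call this recursion \emph{stable} if $\Psi(t,s)\to0$ as $t\to\infty$ for every $s$. Finally, put
\[
\psi(t,s)=\operatorname*{ess\,sup}\bigl\|\E_s\{\Psi(t,s)^\top\Psi(t,s)\}\bigr\|,\qquad
R(t)=\sum_{s=0}^{t-1}a(s)^2\psi(t,s+1).
\]
For deterministic $S$ we have $\psi=\|\Psi\|^2$. In that case $R(t)$ is, within a factor $n$, the variance
of the centralized recursion driven by white noise of intensity $a(t)$.

\section{Asymptotic properties of the algorithm}\label{sec:main}
Assumptions 1--3 are in force unless stated otherwise. Fix $t_*$ beyond which Assumption~1 applies and
$a(t)\le\min\{1,1/(6\beta)\}$. When the weights are eventually nonincreasing, let them be so beyond $t_*$.
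In the lemmas, $t\ge s\ge t_*$. The positive constants $C,c$ depend only on $M,\beta,\sigma,\tau,\delta$
and may change from line to line.

\subsection{Comparison with the centralized recursion}
Let $P(t)$ be the stochastic matrix with $P_{ij}(t)=a(t)g_{ij}(t)$ for $j\ne i$.

\begin{lemma}\label{lem:pi}
There are $\cT$-measurable probability vectors $\pi(t)$ with $\pi(t)^\top=\pi(t+1)^\top P(t)$ such that
$p_i(t)\triangleq\E_t\pi_i(t)\ge p_*$ a.s.\ for all $i$ and $t$. The constant $p_*>0$ depends only on
$M,\beta,\tau,\delta$.
\end{lemma}

See Appendix~\ref{app:weights} for the proof. The vectors $\pi(t)$ depend on future graphs and are used
only in the analysis.

By a \emph{solution} we mean any adapted square-integrable sequence that satisfies \eqref{eq:err} for some
square-integrable $\F_{t+1}$-measurable $\xi(t)$ with $\E\{\xi(t)|\cH_t\}=0$. Every run is a solution.
For a solution, define at each time
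\begin{gather*}
V=\sum_ip_i|e_i|^2,\qquad z=\sum_i\pi_ie_i,\qquad d=\max_{i,j}|e_i-e_j|,\\
\cE_i=\sum_jg_{ij}|e_i-e_j|^2+e_i^\top S_ie_i,\qquad
\zeta_i=|\xi_i|^2+\|S\|^2\,1_{\{\|S\|>\beta\}}|e_i|^2,
\end{gather*}
and let $\cE=\sum_i\cE_i$, $\zeta=\sum_i\zeta_i$. Note that $p_*|e|^2\le V\le|e|^2$, and that
$\zeta=|\xi|^2$ if $S$ is deterministic. With sums over $s\le r<t$, put
\[
W(s,t)=\E_s\sum_ra\cE,\quad Q(s,t)=\E_s\sum_ra^2\zeta,\quad
D(s,t)=\sum_r\bigl(a\cE+a\|S\|d^2+a^2\zeta\bigr).
\]
We omit the arguments $(s,t)$ when they are clear.

\begin{lemma}\label{lem:energy}
Every solution has the following properties.
\begin{enumerate}
\item[i)] $\E_sV(t)+\frac12p_*W\le V(s)+3Q$.
\item[ii)] If $A(s,t)\ge\tau$, then $d(s)^2+\E_sD\le C(W+Q)$.
\item[iii)] In all cases, $\E_sD\le C(V(s)+Q)$.
\item[iv)] If the solution is a run and $q(s,t)\le1$, then $Q\le Cq(s,t)(1+V(s))$.
\end{enumerate}
\end{lemma}

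The proof is in Appendix~\ref{app:energy}. Next, let $v\in\mathbb R^n$ be square integrable and
$\F_s$-measurable, and let $f(r)=\Psi(r,s)v$ be the centralized trajectory from $v$. Define the pairing
$Y(r)=f(r)^\top z(r)$, and
\[
D_f(s,t)=\sum_r\bigl(af^\top\bar Sf+a^2|\bar Sf|^2\bigr),\qquad
N(s,t)=\sum_ra(r)f(r)^\top\sum_i\pi_i(r+1)\xi_i(r).
\]
As a function of $t$, $N(s,t)$ is an $\cH_t$-martingale.

\begin{lemma}\label{lem:pair}
Every solution has the following properties.
\begin{enumerate}
\item[i)] Almost surely, $|Y(t)-Y(s)-N(s,t)|\le C\sqrt{D_f(s,t)D(s,t)}$.
\item[ii)] If $q(s,t)\le1$, then $\E_s\{\max_{s\le r\le t}|f(r)|^2+D_f\}\le C|v|^2$. If $S$ is deterministic,
then $|f|$ is nonincreasing and $D_f\le|v|^2-|f(t)|^2$, whatever the value of $q(s,t)$.
\item[iii)] Let $A(s,t)\ge\tau$, and let $q(s,t)\le1$ or $S$ be deterministic. Choose a unit vector $v$ with
$v^\top e_1(s)=|e_1(s)|$. Then there is a random variable $\Theta\ge0$ such that
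\begin{equation}\label{eq:key}
\sqrt{V(s)}\le|f(t)|\,|z(t)|+\Theta,\qquad \E_s\Theta\le C\sqrt{W+Q}.
\end{equation}
\end{enumerate}
\end{lemma}

See Appendix~\ref{app:pair}. Part i) says that, apart from noise, the pairing changes only if both
trajectories dissipate energy. If the centralized trajectory dies out, the network must therefore lose a fixed
fraction of its energy, however long this takes. If the centralized trajectory dissipates little, the pairing
is almost conserved and the network error cannot die out.

\subsection{First moment analysis: Asymptotic unbiasedness}
\begin{theorem}\label{thm:mean}
Let the gains $g_{ij}$ and the matrices $S_i$ be deterministic. Then $\E e(t)\to0$ for every run if and only
if the centralized recursion is stable.
\end{theorem}

Appendix~\ref{app:mean} proves this by applying Lemma~\ref{lem:pair} to the mean error.

\subsection{Second moment analysis: Asymptotic consistency}
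Our first main result allows the graphs and regressors to be random and dependent.

\begin{theorem}\label{thm:as}
Suppose that Assumptions 1--3 hold and $\sum_ta(t)^2<\infty$. Let $\Omega_c$ be the event that the
centralized recursion is stable. Then every run satisfies $e(t)\to0$ a.s.\ on $\Omega_c$. Moreover,
the following are equivalent:
\begin{enumerate}
\item[a)] every run is strongly consistent;
\item[b)] every run is consistent;
\item[c)] $\mathbb P(\Omega_c)=1$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:as}. Its starting point is that the total dissipation is finite, so that
$\Theta$ in \eqref{eq:key} is small for large $s$, uniformly in $t$.

Stability of a gradient recursion without persistent excitation is a delicate question even for one sensor
\cite{BO}. By Theorem~\ref{thm:as}, every condition for it, necessary or sufficient, carries over to the network.

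When $\sum_ta(t)^2=\infty$, stability alone does not control the noise. We then use the following two bounds.

\begin{proposition}\label{pro:block}
i) There is $q_0\in(0,1]$, depending only on $M,\beta,\sigma,\tau,\delta$, with the following property. If
$s\ge t_*$, $A(s,t)\ge\tau$, $\psi(t,s)\le1/2$ and $q(s,t)\le q_0$, then every run satisfies
\begin{align}
\E V(t)&\le(1-c)\E V(s)+Cq(s,t),\label{eq:contract}\\
\E V(r)&\le C\bigl(\E V(s)+q(s,r)\bigr),\qquad s\le r\le t.\label{eq:inside}
\end{align}

ii) Let $S$ be deterministic and let Assumption~4 hold. For each run with $\sup_t\E|e(t)|^2<\infty$, there are
$\eta\in(0,1/2]$ and $c_0>0$ such that, for $t>s\ge t_*$,
\begin{equation}\label{eq:lower}
\psi(t,s)\ge1-\eta\ \text{ and }\ q(s,t)\ge2Ba(s)^2
\quad\Longrightarrow\quad \E|e(t)|^2\ge c_0\,q(s,t).
\end{equation}
\end{proposition}

These bounds, proved in Appendix~\ref{app:block}, lead to our second main result.

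\begin{theorem}\label{thm:ms}
Under Assumptions 1--3, every run is consistent if $R(t)\to0$. Conversely, let $S$ be deterministic and
let Assumption~4 hold. If one run is consistent, then $R(t)\to0$.
\end{theorem}

The same bounds give a rate of convergence.

\begin{proposition}\label{pro:rate}
Let $K\ge1$ and $0<\mu(t)\le Ka(t)$, with $\sum_t\mu(t)=\infty$ and $a(t)^2=o(\mu(t))$. Put
$\Lambda(s,t)=\sum_{r=s}^{t-1}\mu(r)$. If $\psi(t,s)\le Ke^{-\Lambda(s,t)}$ for all large $s$ and all $t\ge s$,
then every run is consistent and
\[
\E|e(t)|^2=O\Bigl(\sum_{s<t}a(s)^2e^{-c_K\Lambda(s+1,t)}\Bigr).
\]
Here $c_K>0$ depends only on $K,M,\beta,\sigma,\tau,\delta$.
\end{proposition}

Both results are proved in Appendix~\ref{app:ms}. The time axis is cut into blocks over which the centralized
recursion contracts by a fixed factor, and the noise in each block is compared with this contraction.

\subsection{Discussion on consistency}
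\subsubsection{Intermittent scalar measurements}
For the model of \cite{ZSX}, the criteria are explicit.

\begin{corollary}\label{cor:scalar}
Let $n=1$ and $S_i(t)=\chi_i(t)\in\{0,1\}$, with deterministic gains and measurement schedule.
Put $\bar\chi=M^{-1}\sum_i\chi_i$.
\begin{enumerate}
\item[i)] All runs are asymptotically unbiased if and only if $\sum_ta(t)\bar\chi(t)=\infty$. When
$\sum_ta(t)^2<\infty$, this condition is also equivalent to consistency, and to strong consistency, of all runs.
\item[ii)] All runs are consistent if, and under Assumption~4 only if,
\[
\lim_{t\to\infty}\sum_{s=0}^{t-1}a(s)^2\prod_{r=s+1}^{t-1}\bigl(1-a(r)\bar\chi(r)\bigr)^2=0 .
\]
\item[iii)] If $a(t)$ is eventually nonincreasing and some SN measures in every window of $T$ steps, then
all runs are consistent.
\end{enumerate}
\end{corollary}

Part iii) already gives \cite[Theorem 2]{ZSX} without \eqref{eq:old}, without square summability and without
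a lower bound on $a(t+1)/a(t)$.

\subsubsection{Random regressors on unbalanced graphs}
For an integer $B$, put
\[
\lambda_k=\lambda_{\min}\Bigl(\E_{kB}\sum_{r=kB}^{(k+1)B-1}a(r)\bar S(r)\Bigr).
\]

\begin{corollary}\label{cor:pe}
i) If $\sum_ta(t)^2<\infty$ and $\sum_k\lambda_k=\infty$ a.s., then all runs are consistent and strongly consistent.

ii) Let $a$ and $\tilde a=\rho a$ be nonincreasing, with $\sum_t\tilde a(t)=\infty$ and $a^2=o(\tilde a)$. If
\[
\E_{kB}\sum_{r=kB}^{(k+1)B-1}\sum_iH_i(r)^\top H_i(r)\succeq\epsilon I
\]
for some $\epsilon>0$ and all $k$, then all runs are consistent.
\end{corollary}

Both corollaries are proved in Appendix~\ref{app:cor}. For jointly strongly connected networks with bounded
nonnegative gains, Corollary~\ref{cor:pe} removes the balance hypothesis from \cite[Theorem IV.2]{WLZ} and from
the unregularized case of \cite[Theorem 2]{ZLF}. Those papers also treat signed gains, delays or regularization,
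which we do not address.

\subsubsection{Necessity of the connectivity assumption}
For vector parameters, Assumption~1 describes exactly the deterministic networks on which the equivalences of
Theorems~\ref{thm:mean} and \ref{thm:as} hold for all regressors.

\begin{theorem}\label{thm:conn}
Let $n\ge2$, and let deterministic gains with $\sum_jg_{ij}(t)\le\beta$ violate Assumption~1. Then there are
deterministic matrices $0\preceq S_i(t)\preceq\beta I$ for which the centralized recursion is stable, while under
Assumption~3 some run has $|\E e_i(t)|\ge1/2$ for all $i$ and $t$.
\end{theorem}

See Appendix~\ref{app:conn}. During long periods of poor connectivity, the two sides of a cut are given almost
the same blind direction. A fusion center can exploit the small angle between these directions, but the network cannot.

\section{Selection of the decaying weight for sparse measurements}\label{sec:design}
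Rare measurements call for large weights, whereas channel noise calls for small ones. The next result resolves
this conflict for power laws. Let $s_1<s_2<\cdots$ be the times at which some SN measures.

\begin{proposition}\label{pro:power}
In the setting of Corollary~\ref{cor:scalar}, assume the connectivity hypothesis of Proposition~\ref{pro:window}
and Assumption~4. Let $a(t)=a_0(t+1)^{-\alpha}$ with $0<\alpha\le1$, and let $s_{k+1}-s_k\asymp s_k^\gamma$
with $0\le\gamma<1$. A run is consistent if and only if
\[
\gamma<\alpha\le1-\gamma .
\]
In this range $\E|e(t)|^2\asymp t^{\gamma-\alpha}$, provided that $a_0$ is large enough when $\alpha=1-\gamma$.
\end{proposition}

The proof is in Appendix~\ref{app:power}. Thus a suitable power law exists exactly when $\gamma<1/2$, and the
choice $\alpha=1-\gamma$ gives an error of order $t^{2\gamma-1}$. With the bounded gaps of \cite{ZSX}, every
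$\alpha\in(0,1]$ is admissible, and the order $1/t$ is attained without balance.

\section{Examples}\label{sec:ex}
\emph{Example 1:} Take $M=2$ and $n=1$. In one mode, SN 1 measures, $g_{12}=4$ and $g_{21}=1$. In the other mode,
the nodes exchange roles. Let the modes alternate, with durations tending to infinity. In the first mode, with
$\Xi=\operatorname{diag}(1,\omega)$,
\[
\Phi=\Delta+\bar L=\begin{pmatrix}5&-4\\-1&1\end{pmatrix},\qquad
\det(\Xi\Phi+\Phi^\top\Xi)=20\omega-(4+\omega)^2 .
\]
The determinant is negative for $0<\omega\le1$. In the second mode it is negative for $\omega\ge1$.
So \eqref{eq:old} fails for every window length, even after a fixed diagonal reweighting.
Corollary~\ref{cor:scalar}(iii) nevertheless gives consistency.

\emph{Example 2:} Take $n=2$, $\rho=1$, $a(t)=1/(t+1)$ and any network satisfying our assumptions.
On $[2^m,2^{m+1})$, let SN 1 observe the first coordinate if $m$ is even, and let SN 2 observe the second
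if $m$ is odd. No other measurements are made. Then $\lambda_k=0$ unless the $k$th window contains a switch,
so $\sum_k\lambda_k<\infty$ for every $B$. Testing on vectors $\mathbf 1\otimes v$ shows that the weighted
eigenvalues used in \cite{WLZ,ZLF} are at most $\lambda_k$. Their excitation conditions therefore fail, even on a
complete undirected graph. The centralized recursion is diagonal and stable, so Theorem~\ref{thm:as} applies.

\section{Conclusions}\label{sec:concl}
Under joint strong connectivity, consistency of innovation-based estimation is decided by the centralized
recursion, and balance plays no role. The characterization is exact for random regressors with square-summable
weights, and for deterministic regressors with monotone weights and nondegenerate noise. For dependent random
regressors and weights that are not square summable, we have proved only sufficiency. The dependence of the
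constants on $M$ is exponential in our proofs and has not been optimized.

\appendices

\section{Proofs of Proposition~\ref{pro:window} and Lemma~\ref{lem:pi}}\label{app:weights}
\emph{Proposition~\ref{pro:window}:} Let $\mathcal K$ be the set of $k$ with $[kB,(k+1)B)\subset[s,t)$.
For large $s$, monotonicity gives $Ba((k+1)B)\ge A((k+1)B,(k+2)B)$. These shifted windows cover all of $[s,t)$
except at most its first $2B$ points. Hence
\begin{equation}\label{eq:mono}
\sum_{k\in\mathcal K}a((k+1)B)\ge B^{-1}A(s,t)-2a(s).
\end{equation}
The conditional expectation in Assumption~1 is at least $\delta_0$ times the left side. Since $a(s)\to0$, the
claim follows.

\emph{Lemma~\ref{lem:pi}:} For $m>t$, put $\pi^m(t)^\top=M^{-1}\mathbf 1^\top P(m-1)\cdots P(t)$. Along a diagonal
subsequence, $\pi^m(t)$ converges weakly in $L^2(\cT)$ for every $t$. The limits $\pi(t)$ are probability vectors.
They satisfy $\pi(t)^\top=\pi(t+1)^\top P(t)$ because $P(t)$ is bounded and $\cT$-measurable.

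For the lower bound we use induction on the size of a set, as in \cite{TN}. Let $\kappa_m$ be the largest constant
such that $\sum_{i\in U}p_i(s)\ge\kappa_m$ a.s.\ for all $s\ge t_*$ and all $U$ of size $m$. Then $\kappa_M=1$.

Fix $s$ and a cut $U$ of size $m$. Let $t$ be the first time with $A(s,t)\ge\tau$, so that $A(s,t)\le\tau+1$.
Put $\Pi=P(t-1)\cdots P(s)$ and $\omega=e^{-2\beta(\tau+1)}$. We have $P_{ii}(r)\ge e^{-2\beta a(r)}$.
Keeping in the product only the paths with no jump or one jump gives
\[
\Pi_{ii}\ge\omega,\qquad \Pi_{ij}\ge\omega\sum_{r=s}^{t-1}a(r)g_{ij}(r)\quad(i\ne j).
\]
Let $J=\max_{i\notin U}\sum_r\sum_{j\in U}a(r)g_{ij}(r)$, attained at $i^*$. Then $J\le\beta(\tau+1)$ and
$\E_sJ\ge\delta/M$. Also $\sum_{j\in U}\Pi_{ij}\ge\omega\min\{1,J\}$ for all $i\in U\cup\{i^*\}$. Since $\Pi$ is
$\F_t$-measurable, $p(s)^\top=\E_s\{p(t)^\top\Pi\}$. Therefore
\[
\sum_{j\in U}p_j(s)\ge\omega\kappa_{m+1}\E_s\min\{1,J\}\ge\kappa\,\kappa_{m+1},\qquad
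\kappa=\frac{\omega\delta}{M(1+\beta(\tau+1))}.
\]
We may thus take $p_*=\kappa^{M-1}$.

\section{Proof of Lemma~\ref{lem:energy}}\label{app:energy}
\textbf{Step 1:} (Parts i) and iv)) We have
$|\sum_jg_{ij}(e_j-e_i)|^2\le\beta\sum_jg_{ij}|e_j-e_i|^2$. When $\|S\|\le\beta$, we also have
$|S_ie_i|^2\le\beta e_i^\top S_ie_i$. Since $a\beta\le1/6$,
\begin{equation}\label{eq:incr}
|\Delta e_i|^2\le3a^2(\beta\cE_i+\zeta_i)\le\tfrac12a\cE_i+3a^2\zeta_i .
\end{equation}
Expand $|e_i+\Delta e_i|^2$ and use $2e_i^\top(e_j-e_i)=|e_j|^2-|e_i|^2-|e_i-e_j|^2$. This gives
\[
|e_i(r+1)|^2\le\sum_jP_{ij}|e_j|^2-\tfrac12a\cE_i+2ae_i^\top\xi_i+3a^2\zeta_i,
\]
with the right side evaluated at $r$. Hence $\tilde V=\sum_i\pi_i|e_i|^2$ satisfies
\begin{equation}\label{eq:path}
\tilde V(r+1)\le\tilde V(r)-\frac a2\sum_i\pi_i(r+1)\cE_i
+2a\sum_i\pi_i(r+1)e_i^\top\xi_i+3a^2\zeta .
\end{equation}
The noise term has zero mean given $\cH_r$. Since $\cE_i(r)$ is $\F_{r+1}$-measurable,
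\[
\E_r\{\pi_i(r+1)\cE_i\}=\E_r\{p_i(r+1)\cE_i\}\ge p_*\E_r\cE_i .
\]
Finally, $\E_r\tilde V(r)=V(r)$. Taking conditional expectations and summing proves i).

For a run, $\E_r\zeta\le C(1+V)$. Thus
\begin{equation}\label{eq:onestep}
\E_r\{1+V(r+1)\}\le(1+Ca(r)^2)(1+V(r)).
\end{equation}
If $q(s,t)\le1$, iteration gives $\E_s\zeta(r)\le C(1+V(s))$ for $s\le r<t$. This proves iv).

\textbf{Step 2:} (One window) Suppose that $\tau\le A(s,t)\le2\tau+1$, and put
$Z=\max_{s\le r\le t}|e(r)-e(s)|$. Since $\|\E_rS_i\|\le\beta$, we have $|\E_r\Delta e|^2\le2\beta a^2\E_r\cE$.
Split $e(r)-e(s)$ into its predictable and martingale parts. Apply the Cauchy--Schwarz inequality to the first,
and Doob's $L^2$ inequality with \eqref{eq:incr} to the second. We get
\[
\E_sZ^2\le4\beta A(s,t)W+8\bigl(\tfrac12W+3Q\bigr)\le C(W+Q).
\]

Project the points $e_i(s)$ on the line through two of them at distance $d(s)$, and split them at the largest gap.
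This yields an $\F_s$-measurable cut $U$ with $|e_i(s)-e_j(s)|\ge d(s)/M$ for $i\notin U$ and $j\in U$.
(If $d(s)=0$, take any cut.) For such $i,j$ and $s\le r<t$,
\[
d(s)^2/M^2\le2|e_i(r)-e_j(r)|^2+8Z^2 .
\]
Multiply by $a(r)g_{ij}(r)$, sum, and apply $\E_s$. Assumption~1 gives
\[
\delta\,d(s)^2/M^2\le2W+8M\beta(2\tau+1)\E_sZ^2 .
\]
Because $d(r)\le d(s)+2Z$, it follows that
\begin{equation}\label{eq:poincare}
d(s)^2+\E_s\sum_{r=s}^{t-1}a(r)d(r)^2\le C(W+Q).
\end{equation}

\textbf{Step 3:} (Parts ii) and iii)) Any interval with $A(s,t)\ge\tau$ can be partitioned into windows as in
Step~2. Summing with the tower property extends \eqref{eq:poincare} to such intervals. As $\E_r\|S(r)\|\le\beta$
and $d(r)$ is $\F_r$-measurable, ii) follows. Together with i), it gives iii) when $A(s,t)\ge\tau$.
If $A(s,t)<\tau$, use i) and $\E_sd(r)^2\le C\E_sV(r)\le C(V(s)+Q)$ instead.

\section{Proof of Lemma~\ref{lem:pair}}\label{app:pair}
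i) By the defining relation of $\pi$, the consensus terms cancel in $z$. Thus
\[
\Delta z=a\sum_i\pi_i(r+1)(\xi_i-S_ie_i),\qquad \Delta f=-a\bar Sf .
\]
The increment of $Y-N$ at time $r$ is therefore
\[
-a\sum_i\pi_i(r+1)f^\top S_ie_i-af^\top\bar Sz-a(\bar Sf)^\top\Delta z .
\]
Since $|z-e_i|\le d$, we have $z^\top\bar Sz\le2\cE+2\|S\|d^2$. As in \eqref{eq:incr},
$|\Delta z|^2\le2a^2(\beta\cE+\zeta)\le a\cE+2a^2\zeta$. The absolute values of the three terms are thus at most
\[
(Maf^\top\bar Sf)^{1/2}(a\cE)^{1/2},\quad
(af^\top\bar Sf)^{1/2}(2a\cE+2a\|S\|d^2)^{1/2},\quad
a|\bar Sf|(a\cE+2a^2\zeta)^{1/2}.
\]
Summing over $r$ with the Cauchy--Schwarz inequality proves i).

ii) We use the identity
\begin{equation}\label{eq:f}
|f(r+1)|^2=|f|^2-2af^\top\bar Sf+a^2|\bar Sf|^2 .
\end{equation}
It gives $\E_s|f(r)|^2\le e^{\beta^2q(s,r)}|v|^2$. So $\E_s\sum_ra^2|\bar Sf|^2\le C|v|^2$ when $q(s,t)\le1$.
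By \eqref{eq:f}, both $\max_r|f(r)|^2$ and $2\sum_raf^\top\bar Sf$ are at most $|v|^2+\sum_ra^2|\bar Sf|^2$.
This proves the first claim. For deterministic $S$ we have $a^2|\bar Sf|^2\le\frac16af^\top\bar Sf$, and the
second claim follows from \eqref{eq:f}.

iii) Note that $\sqrt{V(s)}\le|e_1(s)|+d(s)\le Y(s)+2d(s)$. We may therefore take
$\Theta=2d(s)+|Y(t)-Y(s)|$. Davis's inequality \cite{Davis} states that a real martingale $X$ starting at zero
satisfies $\E\max|X|\le C\,\E(\sum|\Delta X|^2)^{1/2}$ with an absolute constant. Apply it conditionally on $\F_s$
and use ii):
\[
\E_s|N|\le C\,\E_s\Bigl\{\max_r|f(r)|\Bigl(\sum_ra^2|\xi|^2\Bigr)^{1/2}\Bigr\}\le C\sqrt Q .
\]
Also $\E_s\sqrt{D_fD}\le C\sqrt{\E_sD}$. Part i) and Lemma~\ref{lem:energy}(ii) now give the bound on $\E_s\Theta$.

We also record two consequences of the tower property and \eqref{eq:f}. For all $0\le s\le r\le t$,
\begin{equation}\label{eq:submult}
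\psi(t,s)\le\psi(t,r)\psi(r,s),\qquad\psi(r,s)\le e^{\beta^2q(s,r)}.
\end{equation}

\section{Proof of Theorem~\ref{thm:mean}}\label{app:mean}
The sequence $\E e(t)$ is a solution with $\xi=0$, and we apply the lemmas to it. All quantities are deterministic,
and $Q=N=0$. By Lemma~\ref{lem:energy}(i), this solution is bounded and $W(s,\infty)\to0$ as $s\to\infty$.
If the centralized recursion is stable, let $t\to\infty$ in \eqref{eq:key}. This gives $V(s)\le CW(s,\infty)\to0$.

If it is not stable, there are $s_0\ge t_*$ and a unit vector $v$ such that $f(t)=\Psi(t,s_0)v$ satisfies
$|f(t)|^2\downarrow m>0$. Start a run at $s\ge s_0$ with $e_i(s)=f(s)$ for all $i$. For its mean, we have
$Y(s)\ge m$, $D_f(s,t)\le|f(s)|^2-m$ and $D(s,t)\le C$. If $s$ is large, Lemma~\ref{lem:pair}(i) gives
$Y(t)\ge m/2$ for all $t\ge s$. Hence $\E e(t)\not\to0$.

\section{Proof of Theorem~\ref{thm:as}}\label{app:as}
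We use the Robbins--Siegmund theorem \cite{RS} in the following form. Let $X_k,U_k\ge0$ be adapted, and suppose that
$\E_kX_{k+1}\le(1+\epsilon_k)X_k-U_k$ with summable constants $\epsilon_k\ge0$. Then, almost surely, $X_k$ converges
and $\sum_kU_k<\infty$.

Below, $s\ge t_*$ is so large that $q(s,\infty)\le1$. Fix a run. By \eqref{eq:onestep}, $V(t)$ converges a.s.\ and
$\sup_t\E V(t)<\infty$. By Lemma~\ref{lem:energy}(i) and (iv),
\[
\epsilon_s\triangleq\E\sum_{r\ge s}(a\cE+a^2\zeta)
\]
is finite. It therefore tends to zero as $s\to\infty$.

\textbf{Step 1:} (Convergence on $\Omega_c$) Take $f$ as in Lemma~\ref{lem:pair}(iii). By part ii) of that lemma,
$\sup_t|f(t)|^2$ is integrable. So $f(t)1_{\Omega_c}\to0$ in $L^2$, while $z(t)$ is bounded in $L^2$. Multiply
\eqref{eq:key} by $1_{\Omega_c}$, take expectations and let $t\to\infty$:
\[
\E\{1_{\Omega_c}\sqrt{V(s)}\}\le C\sqrt{\epsilon_s}.
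\]
By Fatou's lemma, $\lim_sV(s)=0$ a.s.\ on $\Omega_c$. This proves the first assertion, and c)$\Rightarrow$a).

\textbf{Step 2:} (a)$\Rightarrow$b)) We have $\pi_i(r)\ge\pi_i(r+1)P_{ii}(r)\ge\pi_i(r+1)/2$. Hence the martingale
increment in \eqref{eq:path} is at most $2a(2\tilde V)^{1/2}|\xi|$ in absolute value. Put
$K_t=\E\max_{s\le r\le t}\tilde V(r)$, which is finite. Davis's inequality yields
\[
K_t\le\E V(s)+C\sqrt{K_t\epsilon_s}+3\epsilon_s .
\]
So $\sup_t\tilde V(t)$ is integrable. If $e(t)\to0$ a.s., dominated convergence gives
$p_*\E|e(t)|^2\le\E\tilde V(t)\to0$.

\textbf{Step 3:} (b)$\Rightarrow$c)) Suppose that $\mathbb P(\Omega_c)<1$. Then there are an arbitrarily large $s_0$
and a coordinate vector $v$ such that $f(t)=\Psi(t,s_0)v\not\to0$ with positive probability.
By Lemma~\ref{lem:pair}(ii), $\E D_f(s_0,\infty)<\infty$. By \eqref{eq:f}, $|f(t)|^2$ then converges a.s.\ and in $L^1$.
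Its limit has mean $m>0$.

Start a run at $s\ge s_0$ with $e_i(s)=f(s)$ for all $i$. Then $Y(s)=V(s)=|f(s)|^2$.
Lemma~\ref{lem:energy}(iii) and (iv) give $\E D(s,t)\le C$. Since $\E N(s,t)=0$, Lemma~\ref{lem:pair}(i) implies
\[
\E Y(t)\ge\E|f(s)|^2-C\sqrt{\E D_f(s,\infty)}\ge m/2
\]
for all $t\ge s$, once $s$ is large. But $\E Y(t)\le C(\E|e(t)|^2)^{1/2}$, so this run is not consistent.

\section{Proof of Proposition~\ref{pro:block}}\label{app:block}
i) Inequality \eqref{eq:inside} follows from Lemma~\ref{lem:energy}(i) and (iv). By convexity, $|z|^2\le\tilde V$,
so $\E_s|z(t)|^2\le V(s)+3Q$. Apply $\E_s$ to \eqref{eq:key} and use $\E_s|f(t)|^2\le1/2$:
\[
\sqrt{V(s)}\le\sqrt{(V(s)+3Q)/2}+C\sqrt{W+Q}.
\]
Thus $V(s)\le C(W+Q)$. Lemma~\ref{lem:energy}(i) and (iv) then give
\[
\E_sV(t)\le(1-2c)V(s)+Cq(s,t)(1+V(s)).
\]
Choosing $q_0\le c/C$ proves \eqref{eq:contract}.

ii) Let $K_0=\sup_t\E|e(t)|^2$. On $[s,t]$, write $e=e'+e''$. Here $e'$ solves \eqref{eq:err} from $e(s)$ with zero
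forcing, and $e''$ solves it from zero with the forcing $\xi$ of the run. The coefficients are bounded and
$\cT$-measurable. Hence $e'(t)$ is $\cH_s$-measurable and $\E\{e''(t)|\cH_s\}=0$. It follows that
$\E|e(t)|^2\ge\E|e''(t)|^2$.

Apply the lemmas to $e''$, with a deterministic unit vector $v$ such that $|f(t)|^2=\psi(t,s)$. Then
$1/2\le|f(r)|^2\le1$ on $[s,t]$, and
\[
Y(s)=0,\qquad |Y(t)|\le|e''(t)|,\qquad D_f\le\eta,\qquad \E D\le C(1+K_0)q(s,t).
\]
Assumption~4 and Jensen's inequality, conditionally on $\F_{r+1}$, give
\[
\E N^2\ge\frac12\sum_{r=s}^{t-1}a(r)^2\sum_i\E\{\pi_i(r+1)^2\nu_i(r)\}
\ge\frac{p_*^2}2\sum_{r=s}^{t-1}a(r)^2\sum_i\E\nu_i(r).
\]
For $s+B\le l<t$, we have $\nu a(l)^2\le\sum_{r=l-B}^{l-1}a(r)^2\sum_i\E\nu_i(r)$. When these inequalities are summed
over $l$, each $r$ occurs at most $B$ times. Hence
\[
\E N^2\ge\frac{p_*^2\nu}{2B}\bigl(q(s,t)-Ba(s)^2\bigr)\ge\frac{p_*^2\nu}{4B}\,q(s,t).
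\]
By Lemma~\ref{lem:pair}(i) and the triangle inequality in $L^2$,
\[
(\E|e(t)|^2)^{1/2}\ge\Bigl(\frac{p_*}2\sqrt{\nu/B}-C\sqrt{\eta(1+K_0)}\Bigr)\sqrt{q(s,t)} .
\]
A sufficiently small $\eta$ gives \eqref{eq:lower}.

\section{Proofs of Theorem~\ref{thm:ms} and Proposition~\ref{pro:rate}}\label{app:ms}
\textbf{Step 1:} (Sufficiency) Let $R(t)\to0$, and fix $0<\epsilon\le q_0/2$. We claim that for every large $s$ there
is $t$ with
\begin{equation}\label{eq:good}
A(s,t)\ge\tau,\qquad\psi(t,s)\le1/2,\qquad q(s,t)\le2\epsilon .
\end{equation}
If $\sum a^2<\infty$, any large $t$ will do, because $a(s-1)^2\psi(t,s)\le R(t)$. Otherwise, let $t$ be the first time
with $q(s,t)\ge\epsilon$. For large $s$, we have $q(s,t)\le2\epsilon$ and
$A(s,t)\ge\epsilon/\sup_{r\ge s}a(r)\ge\tau$. By \eqref{eq:submult},
\[
\epsilon\,\psi(t,s)\le e^{\beta^2}\sum_{r=s}^{t-1}a(r)^2\psi(t,r+1)\le e^{\beta^2}R(t),
\]
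which proves the claim. Now apply \eqref{eq:contract} and \eqref{eq:inside} on consecutive blocks satisfying
\eqref{eq:good}. This gives $\limsup_t\E V(t)\le C\epsilon$, and $\epsilon$ is arbitrary.

\textbf{Step 2:} (Necessity) Take a consistent run, and let $\eta,c_0$ be as in \eqref{eq:lower}. Since $S$ is
deterministic, $\psi(t,s)\le1$ for $s\ge t_*$.

Suppose first that $\sum a^2=\infty$, and fix $\epsilon>0$. From a large time on, cut the time axis into blocks with
$\epsilon\le q\le2\epsilon$. We may assume that $2Ba(t)^2\le\epsilon$ and $\E|e(t)|^2<c_0\epsilon$ throughout.
By \eqref{eq:lower}, each block has $\psi<1-\eta$. By \eqref{eq:submult}, the finitely many terms of $R(t)$ before the
first block tend to zero, and the others sum to at most $2\epsilon(1+1/\eta)$. Hence $R(t)\to0$.

Suppose next that $\sum a^2<\infty$. Then $q(s,\infty)>2Ba(s)^2$ for infinitely many $s$. Indeed, otherwise $q(s,\infty)$
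would decay geometrically, and so would $a(s)$, contrary to $\sum a=\infty$. For each large such $s$, consistency and
\eqref{eq:lower} force $\psi(t,s)<1-\eta$ for large $t$. There are thus infinitely many disjoint intervals with
$\psi<1-\eta$. So $\psi(t,s)\to0$ for every $s$, and $R(t)\to0$ by \eqref{eq:submult} and dominated convergence.

\textbf{Step 3:} (Proposition~\ref{pro:rate}) Put $\Lambda_0=\max\{K\tau,\log(2K)\}$. Take $t_0$ large, and let $t_{k+1}$
be the first time with $\Lambda(t_k,t_{k+1})\ge\Lambda_0$. Each block has $\Lambda\le\Lambda_0+1$, $A\ge\tau$ and
$\psi\le1/2$. Moreover, $q(t_k,t_{k+1})\to0$ because $a^2=o(\mu)$. For $t_m\le t<t_{m+1}$,
Proposition~\ref{pro:block}(i) gives
\[
\E V(t)\le C\Bigl[e^{-cm}\E V(t_0)+\sum_{k<m}e^{-c(m-k)}q(t_k,t_{k+1})+q(t_m,t)\Bigr],
\]
which tends to zero. For $s$ in block $k$, we have $\Lambda(s+1,t)\le(m-k+1)(\Lambda_0+1)$. This yields the stated bound
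with $c_K=c/(\Lambda_0+1)$. The initial term is at most a constant multiple of the summand with $s=t_0$.

\section{Proofs of Corollaries~\ref{cor:scalar} and \ref{cor:pe}}\label{app:cor}
\emph{Corollary~\ref{cor:scalar}:} Here $\psi(t,s)=\prod_{r=s}^{t-1}(1-a(r)\bar\chi(r))^2$. With
$X(s,t)=\sum_{r=s}^{t-1}a(r)\bar\chi(r)$, we have
\begin{equation}\label{eq:X}
1-2X(s,t)\le\psi(t,s)\le e^{-2X(s,t)},\qquad s\ge t_* .
\end{equation}
So stability means $X(0,\infty)=\infty$. Parts i) and ii) follow from Theorems~\ref{thm:mean}--\ref{thm:ms}.
For iii), \eqref{eq:mono} with $B=T$ gives $X(s,t)\ge A(s,t)/(MT)-2a(s)$ for large $s$. Proposition~\ref{pro:rate}
applies with $K=2$ and $\mu=2a/(MT)$.

\emph{Corollary~\ref{cor:pe}:} We use the product expansion of \cite{WLZ}, applied to the centralized recursion.
Let $\hat q_k=q(kB,(k+1)B)$. By the tower property, a product of $m$ factors $\|\bar S(r)\|$ at distinct times has
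conditional $L^2$ norm at most $\beta^m$. Hence
\[
\Psi((k+1)B,kB)=I-\sum_{r=kB}^{(k+1)B-1}a(r)\bar S(r)+F_k,\qquad
(\E_{kB}\|F_k\|^2)^{1/2}=O(\hat q_k).
\]
The sum has conditional $L^2$ norm $O(\hat q_k^{1/2})$. So, for a deterministic constant $C_B$, every centralized
trajectory satisfies
\begin{equation}\label{eq:expand}
\E_{kB}|f((k+1)B)|^2\le(1-2\lambda_k+C_B\hat q_k)|f(kB)|^2 .
\end{equation}
In case i), the Robbins--Siegmund theorem gives $\sum_k\lambda_k|f(kB)|^2<\infty$ a.s. As noted in
Appendix~\ref{app:as}, $|f(t)|$ converges a.s. Its limit must be zero, so $\mathbb P(\Omega_c)=1$.

In case ii), $\lambda_k\ge\epsilon\tilde a((k+1)B)/M$ and $\hat q_k=o(\tilde a(kB))$. Multiply the factors in
\eqref{eq:expand} over the set $\mathcal K$ of Appendix~\ref{app:weights}. The terms $C_B\hat q_k$ are absorbed for
large $s$, because
\[
\sum_{\mathcal K}\tilde a(kB)\le\tilde a(s)+\sum_{\mathcal K}\tilde a((k+1)B).
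\]
Use \eqref{eq:submult} for the incomplete windows and \eqref{eq:mono} for $\tilde a$. For large $s$, this gives
\[
\psi(t,s)\le2\exp\Bigl(-\frac{\epsilon}{MB}\sum_{r=s}^{t-1}\tilde a(r)\Bigr).
\]
Proposition~\ref{pro:rate} completes the proof.

\section{Proof of Theorem~\ref{thm:conn}}\label{app:conn}
Let $\epsilon_k=2^{-k-3}$ for $k\ge1$. Since Assumption~1 fails, there are successive disjoint intervals $I_k$, lying in
the range where $a\beta\le1/6$, and cuts $U_k$ such that
\[
\sum_{r\in I_k}a(r)\ge\epsilon_k^{-2},\qquad\sum_{r\in I_k}a(r)g_{U_k}(r)\le1 .
\]
Fix a unit vector $u$, and let $u_k$ be a unit vector at angle $\epsilon_k$ from $u$. On $I_k$, set
\[
S_i=\beta(I-uu^\top)\quad(i\notin U_k),\qquad S_i=\beta(I-u_ku_k^\top)\quad(i\in U_k).
\]
At all other times, set $S_i=0$. On $I_k$,
\[
\lambda_{\min}(\bar S)\ge\beta(1-\cos\epsilon_k)/M\ge\beta\epsilon_k^2/(3M).
\]
Each $I_k$ therefore contracts the centralized recursion by the factor $e^{-\beta/(3M)}$ or better. So this recursion
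is stable.

Start a run at the beginning of $I_1$ with $e_i=u$ for all $i$. Write $\bar e=\E e$ and $\ell=\max_i|\bar e_i-u|$.
Outside the intervals $I_k$, the mean error evolves by averaging, so $\ell$ does not increase. On $I_k$, consider
\[
m=\max\Bigl\{\max_{i\notin U_k}|\bar e_i-u|+\epsilon_k,\ \max_{i\in U_k}|\bar e_i-u_k|\Bigr\}.
\]
Then $|m-\ell|\le\epsilon_k$. We have $\|P_{ii}I-aS_i\|\le P_{ii}$. Hence, for every $w$ with $S_iw=0$,
\[
|\bar e_i(r+1)-w|\le\sum_jP_{ij}(r)|\bar e_j(r)-w| .
\]
For $i\in U_k$, take $w=u_k$. All distances on the right are at most $m(r)$. For $i\notin U_k$, take $w=u$.
The distances are then at most $m(r)-\epsilon_k$ for $j\notin U_k$, and at most $m(r)+\epsilon_k$ for $j\in U_k$. Thus
\[
m(r+1)\le m(r)+2\epsilon_ka(r)g_{U_k}(r).
\]
During $I_k$, $m$ therefore exceeds its initial value by at most $2\epsilon_k$, and $\ell$ by at most $4\epsilon_k$.
We conclude that $\ell\le4\sum_k\epsilon_k=1/2$ at all times, which gives $|\bar e_i(t)|\ge1/2$.

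\section{Proof of Proposition~\ref{pro:power}}\label{app:power}
We have $s_{k+1}/s_k\to1$ and $1/M\le\bar\chi(s_k)\le1$. Hence $a(s_k)\bar\chi(s_k)$ is comparable to the sum of
$a(r)(r+1)^{-\gamma}$ over $[s_k,s_{k+1})$. There are thus constants $0<c_1\le1\le c_2$, independent of $a_0$, such that
\begin{equation}\label{eq:Xcomp}
c_1\sum_{r=s}^{t-1}\frac{a(r)}{(r+1)^{\gamma}}-o(1)\le X(s,t)
\le c_2\sum_{r=s}^{t-1}\frac{a(r)}{(r+1)^{\gamma}}+o(1)
\end{equation}
as $s\to\infty$, uniformly in $t\ge s$.

\emph{Lower bounds:} If $\alpha+\gamma>1$, then $X(0,\infty)<\infty$ and $R(t)\not\to0$. Otherwise, put
$s=t-\lfloor\epsilon t^{\alpha+\gamma}\rfloor$. Given $\eta\in(0,1/2]$, \eqref{eq:X} and \eqref{eq:Xcomp} show that
$\psi(t,s)\ge1-\eta$ for a small fixed $\epsilon$ and all large $t$. Moreover,
\[
q(s,t)\asymp t^{\gamma-\alpha},\qquad q(s,t)/a(s)^2\to\infty .
\]
Since $R(t)\ge\psi(t,s)q(s,t)$, we get $R(t)\not\to0$ when $\gamma\ge\alpha$. By Theorem~\ref{thm:ms}, consistency
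therefore requires $\gamma<\alpha\le1-\gamma$. For a consistent run, \eqref{eq:lower} gives the lower bound of order
$t^{\gamma-\alpha}$.

\emph{Upper bounds:} Let $\gamma<\alpha\le1-\gamma$. By \eqref{eq:X} and \eqref{eq:Xcomp},
Proposition~\ref{pro:rate} applies with $K=2$ and $\mu(t)=2c_1a_0(t+1)^{-\alpha-\gamma}$. So all runs are consistent,
and $\E|e(t)|^2=O(F(t))$, where
\[
F(t+1)=e^{-c_K\mu(t)}F(t)+a(t)^2 .
\]
By Proposition~\ref{pro:window}, $c_K$ does not depend on $a_0$. Therefore
$\liminf_ttc_K\mu(t)>\alpha-\gamma$ if $\alpha+\gamma<1$, and also if $\alpha+\gamma=1$ and $a_0$ is large.
In these cases,
\[
(t+1)^{\gamma-\alpha}-e^{-c_K\mu(t)}t^{\gamma-\alpha}\asymp\mu(t)t^{\gamma-\alpha}\asymp a(t)^2 .
\]
Induction now gives $F(t)=O(t^{\gamma-\alpha})$.

\end{document}
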